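# Scale-Free Throughput Maximization with Scalar Feedback in Distributed, Multi-User MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many transmission frames the users of a Gaussian MIMO multiple access channel need to reach a fraction $1-\varepsilon$ of the sum capacity when each receives one scalar per frame. With $K$ users and $M$ antennas per user, the existing zeroth-order guarantee has order $K^4M^6/\varepsilon^2$, with a channel-dependent constant. We develop an accelerated form of matrix exponential learning whose guarantees do not depend on the channel, the signal-to-noise ratio or the number of receive antennas. If each user is told the throughput of one of its streams, $\tilde O(M^3/\sqrt\varepsilon)$ frames suffice for any number of users. This dependence on $\varepsilon$ is optimal up to logarithms, even among methods that give every user its entire effective channel matrix, at the same precision, in every frame. If users observe only their own total throughput, $\tilde O(M^6\varepsilon^{-3/2}\log K)$ frames suffice, without scheduling or shared randomness. If they observe only the sum rate, $\tilde O(KM^3/\sqrt\varepsilon)$ frames suffice.

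**Index terms:** Gradient-free optimization; acceleration; matrix exponential learning; multi-user MIMO networks.

## I. Introduction

A large multiple-input and multiple-output (MIMO) uplink reaches its capacity only if every transmitter adapts its signal covariance to the interference created by the others. Iterative water-filling (IWF) [2] does this one user at a time, so even a single sweep takes $K$ steps. Matrix exponential learning (MXL) [3] lets users update together, but it requires a matrix of feedback per frame, or at least sampled entries of that matrix [4].

Bilenne, Mertikopoulos and Belmega [1] showed that throughput measurements are enough. Their algorithm, MXL0⁺, reaches additive accuracy $\varepsilon$ in $\tilde O(L^2K^4M^6/\varepsilon^2)$ frames, where $L$ is a Lipschitz constant determined by the channel. The feedback per frame is thus constant, but the bound on the number of frames deteriorates rapidly in the large networks that motivate the method. This raises a basic question: *must learning from scalar feedback slow down as the network grows, and what is the best speed that can be guaranteed at every network size?*

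| Algorithm | Feedback per user and frame | Frames | Channel-dependent constant |
|---|---|---|---|
| IWF [2], as listed in [1] | matrix | $O(K\log(1/\varepsilon))$ | yes |
| MXL [3] | matrix | $O(1/\varepsilon^2)$ | yes |
| MXL0⁺ [1] | throughput | $\tilde O(K^4M^6/\varepsilon^2)$ | yes |
| This paper | sum rate | $\tilde O(KM^3/\sqrt\varepsilon)$ | no |
| This paper | own rate | $\tilde O(M^6\varepsilon^{-3/2}\log K)$ | no |
| This paper | stream rate | $\tilde O(M^3/\sqrt\varepsilon)$ | no |
| This paper | matrix | $\tilde O(M/\sqrt\varepsilon)$ | no |
| Lower bound, this paper | effective channel, $b$ bits of precision | $\Omega(1/(b\sqrt\varepsilon))$ | n/a |

*Table I. Accuracy is additive in the first three rows and relative to the sum capacity in the others. Our upper bounds also give additive error at most $\varepsilon N$, where $N$ is the number of receive antennas.*

**Contributions and related work.** We introduce *MXL with probing* (PMXL) and prove three results.

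1. PMXL reaches relative accuracy $\varepsilon$ in $\tilde O(M/\sqrt\varepsilon)$ gradient rounds, on every channel and for every $K$ (Theorem 1).
2. Each round can be realized with scalar feedback. With own-rate feedback, users can take their measurements simultaneously at a cost logarithmic in $K$ (Theorem 2).
3. No method based on local feedback has a better exponent than $1/2$ uniformly in $K$ (Theorem 3).

Standard acceleration [5], [6] gives a $1/\sqrt\varepsilon$ bound whose constant involves the smoothness of the sum rate, which can grow without bound with the signal-to-noise ratio. Smoothness relative to a reference function is not enough for acceleration in general [7], [8]. The closest data-independent guarantees that we know concern the multiplicative gradient method [9]–[12]. They have order $1/\varepsilon$ and apply to logarithmically homogeneous objectives under a single trace constraint. Width-independent methods for positive linear programs and proportional fairness pursue a similar goal with vector variables [13]–[16]. Our problem has $K$ separate trace constraints and noncommuting variables.

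We borrow several ideas. The three-sequence structure of PMXL is that of [6]. Its initialization uses the multiplicative update of [9] and the log-convexity argument of [10]. Growing small variables geometrically goes back to [13]. We treat estimation errors by optimism and a determinant potential, as in linear bandits [17], and our own-rate estimator follows the count-min principle [18]. The lower bound adapts the path constructions of [5], [19]. The main new ingredients are the probing routine, the matrix inequality that justifies it (Lemma 4), and a bound on measurement cross-talk that is free of $K$ (Lemma 5).

**Notation.** We write $\langle A,B\rangle=\operatorname{tr}(AB)$, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ for the Frobenius norm. For profiles $Q=(Q_1,\dots,Q_K)$, inner products are summed over users and the semidefinite order $\preceq$ is taken user by user. Logarithms are natural unless indicated, and $\tilde O$ hides powers of $\log(M/\varepsilon)$.

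## II. Problem Statement

### A. Sum-rate maximization

User $k\in\{1,\dots,K\}$ has $M_k\le M$ antennas and channel matrix $H_k\in\mathbb C^{N\times M_k}$, into which its power budget is absorbed. The channels may be static, as in [1], or may fade according to any fixed joint law with $0<\mathbb E\|H_k\|^2<\infty$. Under fading, all rates below are ergodic rates. Set
$$W(Q)=I+\sum_kH_kQ_kH_k^\dagger,\qquad R(Q)=\mathbb E\log\det W(Q).$$
The problem is
$$R^*=\max_{Q\in\mathcal Q}R(Q),\qquad \mathcal Q=\prod_k\{Q_k\succeq0:\operatorname{tr}Q_k=1\}.\tag{Opt}$$
While learning, a user may transmit with any covariance within its budget, that is, with $\operatorname{tr}Q_k\le1$. Users know $M$ and $\varepsilon$ and share a frame clock. They know nothing about the channels.

### B. Scalar feedback

We consider three kinds of report to user $k$.

- **Sum rate:** the value $R(Q)$.
- **Own rate:** the value $R_k(Q)=R(Q)-R(0;Q_{-k})$ achieved under single user decoding.
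- **Stream rate:** the user splits its signal into a stream with covariance $zz^\dagger\preceq Q_k$ and a remainder. It is told the throughput of that stream when decoded first, namely $R(Q)-R(Q_k-zz^\dagger;Q_{-k})$.

The first two are the utilities considered in [1]. The third is a per-stream quality report. It is more informative, because a user can change $z$ without changing the interference it causes.

### C. Technical preliminaries

The function $R$ is concave on positive semidefinite profiles. Its gradient $G(Q)$ has components $G_k(Q)=\mathbb E[H_k^\dagger W(Q)^{-1}H_k]\succeq0$. Since inversion reverses the semidefinite order,
$$Q\succeq cQ',\quad 0<c\le1\quad\Longrightarrow\quad G(Q)\preceq G(Q')/c.\tag{1}$$
Define
$$\rho_k(Q)=\langle G_k(Q),Q_k\rangle,\qquad \Theta=\max_{Q\in\mathcal Q}\sum_k\rho_k(Q).$$
Because $\sum_k\rho_k=\mathbb E\operatorname{tr}(I-W^{-1})$ and $1-1/x\le\log x$, we have
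$$\Theta\le\min\{N,R^*\}.\tag{2}$$
Finally, $\Lambda(Y)=e^Y/\operatorname{tr}e^Y$ is the exponential map of MXL, and $C_k=I/M_k$ is the isotropic covariance.

## III. Accelerated MXL with Probing

We first describe the method in terms of gradient estimates. In an **$\eta$-accurate round**, the users choose a positive definite profile $Q\in\mathcal Q$, and each obtains a matrix $\hat G_k$ satisfying
$$G_k(Q)\preceq\hat G_k\preceq G_k(Q)+\eta\,\rho_k(Q)\,Q_k^{-1}.\tag{3}$$
Exact gradients qualify. Section IV constructs such estimates from scalar reports.

### A. Intuition

An accelerated method keeps a running average $X$ and an MXL iterate $Z$. It measures the gradient between the two, computes an exponential response, and adds that response to the average. The danger is that the response may send power into a receive direction that is almost empty. The gradient then collapses as soon as the power arrives, especially if many users make the same move.

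In PMXL, each user tests for this effect by transmitting a small isotropic probe. It commits only the fraction of its response that the probe is strong enough to test. It then doubles the probe and measures again, until all its power is committed. Probing introduces an error, but a strong probe is needed only after a response far from $Z$. Such a response carries a proportionally large gain, which covers the error.

Users also need step sizes suited to their very different signal strengths. A short balancing routine supplies these from local information.

### B. The algorithm

For $\varepsilon\in(0,1]$, set
$$n=\Big\lceil\log_2\frac{2^{13}M}{\varepsilon}\Big\rceil,\quad\delta=2^{-n},\quad T=\Big\lceil\frac{2^{13}Mn}{\sqrt\varepsilon}\Big\rceil,\quad\sigma=\frac{2^{10}Mn}{T},\quad\eta=\frac{\varepsilon}{1000M^2n^2}.\tag{4}$$
Note that $\sigma\le1/8$. All users run the following in parallel, and we omit the index $k$.

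**Algorithm 1: MXL with probing (PMXL).** Start from $X=C$. Repeat the following phase $n$ times, then output $X$.

1. Set $(X,w)\leftarrow\mathtt{Balance}(X)$, $\ \tau\leftarrow1000\sigma w$, and $Y\leftarrow0$.
2. For $t=T,\dots,4T-1$, set $(V,\bar G)\leftarrow\mathtt{Probe}(X,Y,\tau)$ and update
$$X\leftarrow\frac{tX+V}{t+1},\qquad Y\leftarrow Y+\bar G/\tau.$$

**Routine** $\mathtt{Balance}(X)$. Set $p\leftarrow\delta$. For $m=1,\dots,n$:

1. Run a round at $Q_m=(1-p)X+pC$ and obtain $\hat G_m$.
2. Set $\hat\rho_m=\langle\hat G_m,Q_m\rangle$ and $p\leftarrow\frac p2\big(1+\langle\hat G_m,C\rangle/\hat\rho_m\big)$.

Return $\bar X=\frac1n\sum_mQ_m$ and $w=\frac{4M}n\sum_m\hat\rho_m$.

**Routine** $\mathtt{Probe}(X,Y,\tau)$. Set $Z=\Lambda(Y)$ and $u_1=\delta$. For $m=1,\dots,n$:

1. Set $P_m=(1-u_m)Z+u_mC$. Run a round at $Q_m=(1-\sigma)X+\sigma P_m$ and obtain $\hat G_m$.
2. Set $S_m=\Lambda(Y+\hat G_m/\tau)$ and $e_m=\|S_m^{1/2}-Z^{1/2}\|_2^2$.
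3. Set $\lambda_m=\min\{1-\sum_{j<m}\lambda_j,\ 4u_m/e_m\}$, with $4u_m/0=\infty$.
4. If $\sum_{j\le m}\lambda_j<1$, set $u_{m+1}=2u_m$. Otherwise set $u_{m+1}=u_m$.

Return $V=\sum_m\lambda_mS_m$ and $\bar G=\sum_m\lambda_m\hat G_m$.

Each round requires a constant number of $M_k\times M_k$ eigendecompositions at user $k$. Our main convergence result is as follows.

**Theorem 1 (Convergence rate of PMXL).** *For every $K$, $N$ and channel law, Algorithm 1 uses $O(M\varepsilon^{-1/2}n^3)$ rounds. If these rounds are $\eta$-accurate, its output $X\in\mathcal Q$ satisfies*
$$R^*-R(X)\le\varepsilon\Theta\le\varepsilon\min\{N,R^*\}.$$

The estimation errors in (3) may be chosen adversarially. The proof is in Appendices A–C.

## IV. Distributed Implementation with Scalar Feedback

Fix the profile $Q$ of a round, and put $\zeta=\eta/(12M)$ and $s=\zeta/4$. User $k$ estimates $A_k=Q_k^{1/2}G_k(Q)Q_k^{1/2}$ through the values $v^\dagger A_kv$ at the $M_k^2$ test vectors
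$$\mathbf e_i,\qquad(\mathbf e_i+\mathbf e_j)/\sqrt2,\qquad(\mathbf e_i+\mathrm i\,\mathbf e_j)/\sqrt2\qquad(i<j).$$
For each such $v$, let
$$Q_k^v=Q_k-sQ_k^{1/2}vv^\dagger Q_k^{1/2}.$$
The quotient $[R(Q)-R(Q_k^v;Q_{-k})]/s$ approximates $v^\dagger A_kv$. It is obtained as follows.

- **Stream rate.** The numerator is itself a stream rate, so all users finish in $M^2$ frames.
- **Sum rate.** After one reference frame at $Q$, the users transmit their test covariances one at a time, in a fixed order.
- **Own rate.** After one reference frame at $Q$, each test is given $\nu$ blocks of $q=\lceil4/\zeta\rceil$ frames. In each block, every user independently picks one frame uniformly at random. It transmits $Q_k^v$ in that frame and $Q_k$ in the others. Its estimate is $R_k(Q)$ minus the smallest of its $\nu$ test reports, divided by $s$.

Let $\hat A_k$ be the Hermitian matrix that matches the estimated values. The user sets
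$$\hat G_k=Q_k^{-1/2}\big(\hat A_k+6M\zeta(\operatorname{tr}\hat A_k)I\big)Q_k^{-1/2}.\tag{5}$$

**Theorem 2 (Frame complexity).** *With these estimators, PMXL attains the guarantee of Theorem 1 within the following numbers of frames.*

*(a) Stream rates: $O(M^3\varepsilon^{-1/2}n^3)$, even if each report has relative error up to $\zeta/4$.*

*(b) Sum rates: $O(KM^3\varepsilon^{-1/2}n^3)$.*

*(c) Own rates: $O(M^6\varepsilon^{-3/2}n^5\nu)$, with probability at least $1-\alpha$, for a suitable $\nu=O(n+\log(K/\alpha))$.*

*All implied constants are universal, and every transmission respects the power budget.*

In (c), about $K/q$ users run a test in the same frame, so collisions are the rule in a large network. They are harmless because the colliding users account, on average, for only a fraction $1/q$ of the interference in *every* receive direction. Users need an upper bound on $K$ only to choose $\nu$.

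## V. Optimality of the Convergence Rate

Let $W_{-k}=W(0;Q_{-k})$, and let $\Gamma_k=H_k^\dagger W_{-k}^{-1}H_k$ be the Gram matrix of user $k$'s effective channel. On a static channel, $\Gamma_k$ and $Q_k$ determine the user's gradient, its water-filling response, its own rate and all its stream rates.

A **local method with $b$ bits of precision**, for an integer $b\ge1$, is one in which user $k$ receives after each frame some matrix $\hat\Gamma_k$ with
$$(1-2^{-b})\Gamma_k\preceq\hat\Gamma_k\preceq(1+2^{-b})\Gamma_k.$$
Its decisions may depend arbitrarily on its past reports, its own channel, its index, the system dimensions and shared randomness. Own rates and stream rates are nondecreasing concave functions of $\Gamma_k$ that vanish at zero. Hence $\hat\Gamma_k$ determines them to relative error $2^{-b}$, and methods using these scalars are included.

**Theorem 3 (Lower bound).** *For every local method with $b$ bits of precision and every $F\ge1$, there is a static channel with $M=2$, $N=2bF+2$ and $K=N+1$, together with admissible reports, on which the output $X$ after $F$ frames satisfies*
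$$\mathbb E[R^*-R(X)]\ge\frac{R^*}{800\,b^2F^2}.$$
*If two-state fading is allowed, the bound holds with $b$ replaced by $1$, even when $\Gamma_k$ is reported exactly for both states.*

Theorem 2(a) needs only $b=O(\log(M/\varepsilon))$ bits. At this precision, and for fixed $M\ge2$, the number of frames needed uniformly over all networks is therefore $\varepsilon^{-1/2}$ up to logarithmic factors. This holds both for one stream rate per frame and for the full effective channel.

**Remark.** Some dependence on $K$ is unavoidable when all users receive the same $b$-bit message. Give each user its own receive antenna, connected with unit gain to one of two transmit antennas chosen at random. Reaching $0.9R^*$ on average requires three quarters of the users to favor the correct antenna. By the binary rate-distortion bound, this takes at least $K/(6b)$ frames.

## VI. Discussion

The time needed to approach the sum capacity of a MIMO uplink need not grow with the number of users, the size of the receive array or the signal-to-noise ratio. One stream rate per frame attains the optimal exponent of $\varepsilon$. Even the own-rate model of [1] permits a better exponent than MXL0⁺, with $\log K$ in place of $K^4$.

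We have not determined the optimal exponent for own-rate feedback, nor the optimal dependence on $M$. Theorem 3 concerns guarantees that are uniform in $K$, so it does not exclude faster convergence on a fixed network. PMXL needs accurate rate measurements, and we have not analyzed asynchronous updates, which [1] does cover. Finally, the constants in (4) were chosen to shorten the proofs, and we report no numerical experiments.

## Appendix: Technical Proofs

### A. The two routines

**Lemma 1 (Balancing).** *For any $X\in\mathcal Q$, the output of* $\mathtt{Balance}$ *satisfies $\bar X\in\mathcal Q$ and:*

*(i) $\bar X_k\succeq(\delta/n)C_k$;*

*(ii) $\|G_k(\bar X)\|\le w_k$ and $\sum_kw_k\le8M\Theta$;*

*(iii) $R(\bar X)\ge R(X)-(2\delta+n\eta M)\Theta$.*

*Proof.* Since $0\le p\langle\hat G_m,C\rangle\le\hat\rho_m$, the weight $p$ stays in $(0,1)$. Claim (i) follows from the first term of the average.

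By (3), $\rho_k\le\hat\rho_k\le(1+\eta M)\rho_k$ in every round, which gives $\sum_kw_k\le8M\Theta$. The weight $p$ starts at $2^{-n}$, ends below $1$, and is multiplied in round $m$ by at least $\langle\hat G_m,C\rangle/(2\hat\rho_m)$. Hence
$$\prod_m\langle\hat G_m,C\rangle^{1/n}\le4\prod_m\hat\rho_m^{1/n}\le w/M.$$
For $h\ne0$, the function $1/(h^\dagger W^{-1}h)=\min\{z^\dagger Wz:z^\dagger h=1\}$ is concave in $W$, so $h^\dagger W^{-1}h$ is log-convex. Sums and expectations preserve log-convexity, so $Q\mapsto\operatorname{tr}G_k(Q)$ is log-convex. It follows that $\operatorname{tr}G_k(\bar X)\le w_k$, which proves (ii).

For (iii), concavity first gives
$$R(X)-R(Q_1)\le\delta\langle G(Q_1),X\rangle\le2\delta\Theta.$$
Now fix a round. Write $(p_{k0},p_{k1})=(1-p,p)$ for the weights of $X_k$ and $C_k$. Let $g_{ki}$ and $\hat g_{ki}$ be the inner products of these two matrices with $G_k$ and $\hat G_k$. Each weight is multiplied by
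$$\tfrac12(1+\hat g_{ki}/\hat\rho_k)\ge(g_{ki}/\hat\rho_k)^{1/2}.$$
By the Cauchy–Binet formula, $\det W$ is a polynomial in the weights with nonnegative coefficients. Thus $R$ is convex in their logarithms, and
$$R(Q_{m+1})-R(Q_m)\ge\frac12\sum_{k,i}p_{ki}g_{ki}\log\frac{g_{ki}}{\hat\rho_k}\ge\frac12\sum_k\rho_k\log\frac{\rho_k}{\hat\rho_k}\ge-\eta M\Theta.$$
The middle step is Jensen's inequality for $x\log x$. Summing over rounds and using concavity of $R$ proves (iii). ∎

For the probing routine, define the convex function
$$h_Y(G)=\tau\log\operatorname{tr}e^{Y+G/\tau}-\tau\log\operatorname{tr}e^Y$$
and the relative entropy $D(S\|Z)=\operatorname{tr}S(\log S-\log Z)$.

We use a standard fact. If Hermitian matrices $A,B$ have orthonormal eigenpairs $(a_i,x_i)$ and $(b_j,y_j)$, then
$$\operatorname{tr}[f(A)g(B)]=\sum_{i,j}|x_i^\dagger y_j|^2f(a_i)g(b_j).\tag{6}$$
Scalar inequalities between sums of such products therefore pass to traces. For example, $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ gives $D(S\|Z)\ge\|S^{1/2}-Z^{1/2}\|_2^2$ for unit-trace matrices.

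**Lemma 2 (Probing).** *In a call to* $\mathtt{Probe}$*, put*
$$V_m=\lambda_mS_m,\quad d=\sum_m\lambda_mD(S_m\|Z),\quad Z^-=(1-u_n)Z,\quad Z^+=Z+u_nC.$$
*Then $\sum_m\lambda_m=1$ and:*

*(i) $Z^-\preceq P_m\preceq Z^+$ and $0\preceq V_m\preceq8MP_m$;*

*(ii) $\operatorname{tr}(Z^+-Z^-)\le d+2\delta$ and $\|V^{1/2}-(Z^-)^{1/2}\|_2^2\le\frac52d+\delta$;*

*(iii) $\sum_m\langle\hat G_m,V_m\rangle\ge h_Y(\bar G)+\tau d$.*

*Proof.* We have $u_m\le u_n\le1/2$ and $e_m\le2$. If power remains uncommitted at round $n$, then $u_n=1/2$ and $4u_n/e_n\ge1$. Hence $\sum_m\lambda_m=1$.

The first part of (i) is immediate. For the second,
$$S_m\preceq2Z+2(S_m^{1/2}-Z^{1/2})^2\preceq2Z+2e_mI,$$
so $V_m\preceq2Z+8u_mI\preceq8MP_m$.

If the probe is doubled for the last time after round $m$, then $2u_n=4u_m=\lambda_me_m\le d$. In all cases, therefore, $u_n\le\delta+d/2$. This gives the first part of (ii). By convexity, $D(V\|Z)\le d$, and so
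$$\|V^{1/2}-(Z^-)^{1/2}\|_2^2\le2d+2(1-\sqrt{1-u_n})^2\le2d+u_n.$$
This gives the second part.

Finally, $\tau(\log S_m-\log Z)=\hat G_m-h_Y(\hat G_m)I$. Thus $\langle\hat G_m,S_m\rangle=h_Y(\hat G_m)+\tau D(S_m\|Z)$. Averaging with weights $\lambda_m$ and using convexity of $h_Y$ proves (iii). ∎

### B. The look-ahead inequality

The next two lemmas replace the smoothness assumption of the usual accelerated analysis. Let $0<\sigma\le1/8$, $r\ge1$ and $0<\theta\le\sigma/(128r)$. For $b,v\ge0$, define
$$\omega(b)=1+\sigma(b-1),\qquad a(b)=\frac1{\omega(\min\{b,4\})},$$
$$\phi(v)=\Big(\frac v{\omega(4)}-\frac v{\omega(v/r)}\Big)_+,\qquad\psi(v)=\frac{\log(1+\theta(v-1))}\theta.$$
The function $\phi$ is convex, because $v/\omega(v/r)$ is concave.

**Lemma 3.** *For all $b,v\ge0$, with $e=(\sqrt b-\sqrt v)^2$,*
$$v\,a(b)-\phi(v)+\log\omega(b)-1\le\psi(v)+47\sigma e.\tag{7}$$

*Proof. Case 1: $v\le9r$.* Let $\Delta=v-v\,a(b)-\log\omega(b)$.

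Suppose first that $b\le4$. From $\log\omega(b)\le\sigma(b-1)$, we get
$$\Delta\ge\frac\sigma{\omega(b)}\big[(1-\sigma)(b-1)^2+(b-1)(v-b)\big].$$
Since $v-b=2\sqrt b(\sqrt v-\sqrt b)+e$,
$$(b-1)(v-b)\ge-4|b-1|\sqrt e-e\ge-\tfrac18(b-1)^2-33e.$$
As $7/8\le\omega(b)\le11/8$, it follows that
$$\Delta\ge\sigma\big[\tfrac12(\sqrt b-1)^2-38e\big].$$
If $b>4$, then $b\le\frac43v+4e$ gives $\Delta\ge\sigma(2v-b)\ge\sigma(b/2-6e)$, so the same bound holds. In both cases, $(\sqrt v-1)^2\le2(\sqrt b-1)^2+2e$ yields
$$\Delta\ge\sigma\big[\tfrac14(\sqrt v-1)^2-39e\big].$$
On the other hand, $\log(1+x)\ge x/(1+x)$ gives
$$v-1-\psi(v)\le2\theta(v-1)^2\le32r\theta(\sqrt v-1)^2\le\tfrac\sigma4(\sqrt v-1)^2.$$
The left side of (7) is at most $v-1-\Delta$, so (7) follows.

*Case 2: $v>9r$.* The left side of (7) equals
$$v\Big(a(b)-\frac1{\omega(4)}\Big)+\frac v{\omega(v/r)}+\log\omega(b)-1.$$
The first term vanishes if $b\ge4$. Otherwise $e\ge v/9$, and the term is at most $5\sigma v\le45\sigma e$.

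Put $\Psi=\theta^{-1}\log(1+\theta v)$, so that $v/(1+\theta v)\le\Psi\le\psi(v)+1$. We have
$$(1-2\sigma)\,\omega(v/r)\ge1-3\sigma+\frac{3\sigma v}{4r}\ge1+\theta v,$$
so the second term is at most $(1-2\sigma)\Psi$. Since $b\le2v+2e$ and $\theta\le2\sigma$, the third term is at most
$$\log(1+2\sigma v)+2\sigma e\le2\sigma\Psi+2\sigma e.$$
Adding these bounds proves (7). ∎

**Lemma 4 (Look-ahead inequality).** *Let $0<\sigma\le1/8$, $\kappa\ge1$ and $0<\theta\le\sigma/(128\kappa n)$. Let $X$, $P_1,\dots,P_n$ and $V=\sum_{m=1}^nV_m$ be profiles in $\mathcal Q$ with*
$$0\preceq V_m\preceq\kappa P_m,\qquad0\preceq Z^-\preceq P_m\preceq Z^+.$$
*Put $Q_m=(1-\sigma)X+\sigma P_m$, $\ Q^+=(1-\sigma)X+\sigma Z^+$ and $c=R(Q^+)-\langle G(Q^+),Q^+\rangle$. Then*
$$\begin{aligned}c+\sum_m\langle G(Q_m),V_m\rangle\le{}&R(X)+\frac{R(X+\theta(V-X))-R(X)}\theta\\&+\sigma\sum_k\|G_k(X)\|\Big[94\|V_k^{1/2}-(Z_k^-)^{1/2}\|_2^2+2\operatorname{tr}(Z_k^+-Z_k^-)\Big],\end{aligned}$$
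*where $V_k$ denotes user $k$'s component of $V$.*

*Proof.* We fix a channel realization and take expectations at the end. Normalize the receiver by setting
$$N_0=W(X)^{-1},\qquad\tilde H_k=W(X)^{-1/2}H_k,\qquad\mathcal L(Q)=\sum_k\tilde H_kQ_k\tilde H_k^\dagger,$$
so that $N_0+\mathcal L(X)=I$. Define
$$B=N_0+\mathcal L(Z^-),\qquad J_m=\omega\big(N_0+\mathcal L(P_m)\big)^{-1},\qquad W^+=\omega\big(N_0+\mathcal L(Z^+)\big).$$
Let $U_m=\mathcal L(V_m)$ for $m<n$, let $U_n=N_0+\mathcal L(V_n)$, and put $U=\sum_mU_m$.

For this realization, $c-R(X)=\log\det W^+-N+\langle(W^+)^{-1},N_0\rangle$. Since $(W^+)^{-1}\preceq J_n$,
$$c-R(X)+\sum_m\langle G(Q_m),V_m\rangle\le\log\det W^+-N+\sum_m\langle J_m,U_m\rangle.\tag{8}$$
Concavity of $\log\det$ and $\omega(B)\succeq I/2$ give
$$\log\det W^+\le\operatorname{tr}\log\omega(B)+2\sigma\operatorname{tr}\mathcal L(Z^+-Z^-).\tag{9}$$

The hypotheses imply both $J_m\preceq a(B)$ and $J_m\preceq\omega(U_m/\kappa)^{-1}$. Also, $a(B)\succeq I/\omega(4)$. Hence, for a unit eigenvector $z$ of $U_m$ with eigenvalue $v$,
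$$z^\dagger(a(B)-J_m)z\ge\Big(\frac1{\omega(4)}-\frac1{\omega(v/\kappa)}\Big)_+.$$
With $r=\kappa n$, this gives $\langle a(B)-J_m,U_m\rangle\ge\frac1n\operatorname{tr}\phi(nU_m)$. The map $A\mapsto\operatorname{tr}\phi(A)$ is convex, so
$$\sum_m\langle J_m,U_m\rangle\le\langle a(B),U\rangle-\operatorname{tr}\phi(U).\tag{10}$$
By (9), (10) and Lemma 3, applied through (6), the right side of (8) is at most
$$\operatorname{tr}\psi(U)+47\sigma\|B^{1/2}-U^{1/2}\|_2^2+2\sigma\operatorname{tr}\mathcal L(Z^+-Z^-).$$

The first term equals $[R(X+\theta(V-X))-R(X)]/\theta$. For the second, we use the Araki–Yamagami inequality [20]: for matrices $S,S'$ of the same size,
$$\|(SS^\dagger)^{1/2}-(S'S'^\dagger)^{1/2}\|_2^2\le2\|S-S'\|_2^2.$$
Take the block row $S=[N_0^{1/2},\tilde H_1V_1^{1/2},\dots,\tilde H_KV_K^{1/2}]$, indexed by users, and define $S'$ likewise with $Z^-$ in place of $V$. This gives
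$$\|B^{1/2}-U^{1/2}\|_2^2\le2\sum_k\big\langle\tilde H_k^\dagger\tilde H_k,\ (V_k^{1/2}-(Z_k^-)^{1/2})^2\big\rangle.$$
Taking expectations and using $\mathbb E[\tilde H_k^\dagger\tilde H_k]=G_k(X)$ completes the proof. ∎

### C. Analysis of PMXL

*Proof of Theorem 1.* The algorithm uses $n^2(3T+1)$ rounds, as claimed. Fix a phase. Let $X_t$ and $Y_t$ be the iterates at the start of step $t$, so that $X_T$ is the output of $\mathtt{Balance}$. Since $X_t\succeq X_T/4$, Lemma 1 and (1) give $\|G_k(X_t)\|\le4w_k$.

*One step.* By Lemma 2(i), Lemma 4 applies at step $t$ with $\kappa=8M$ and
$$\theta=\frac1{t+1}\le\frac1T=\frac{\sigma}{128\kappa n}.$$
Let $c_t$ be the constant in that lemma. By Lemma 2(ii), its error term is at most
$$\sum_k4\sigma w_k(237d_k+98\delta)\le\sum_k\tau_k(d_k+\delta).$$
The terms $\tau_kd_k$ cancel against those in Lemma 2(iii), leaving
$$c_t+\sum_kh_{Y_{k,t}}(\bar G_{k,t})\le(t+1)R(X_{t+1})-tR(X_t)+\delta\sum_k\tau_k+E_t,\tag{11}$$
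where $E_t=\sum_m\langle\hat G_m-G(Q_m),V_m\rangle$.

*Summation.* Let $Q^*$ solve (Opt). Since $Q_m\preceq Q^+$, we have $\hat G_m\succeq G(Q^+)$ for every $m$. Thus $\bar G_t\succeq G(Q^+)$, even though different users average with different weights. Concavity gives $R^*\le c_t+\langle\bar G_t,Q^*\rangle$. Moreover, the terms $h$ telescope:
$$\sum_th_{Y_{k,t}}(\bar G_{k,t})=\tau_k\log\frac{\operatorname{tr}e^{Y_{k,4T}}}{M_k}\ge\sum_t\langle\bar G_{k,t},Q_k^*\rangle-\tau_k\log M.$$
Summing (11) over the $3T$ steps therefore yields
$$R^*-R(X_{4T})\le\frac{R^*-R(X_T)}4+\Big(\frac{\log M}{4T}+\frac{3\delta}4\Big)\sum_k\tau_k+\frac1{4T}\sum_tE_t.\tag{12}$$
Since $\sum_k\tau_k\le8000\sigma M\Theta$, the choices (4) bound the middle term by $(0.031+0.092)\varepsilon\Theta$.

*Estimation errors.* By (1), $\rho_k(Q_m)\le\|G_k(Q_m)\|\le5w_k$. Hence (3) gives
$$E_t\le5\eta\sum_kw_k\sum_m\langle Q_{k,m}^{-1},V_{k,m}\rangle.$$
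Since $\sigma/\kappa\ge1/t$, we have $Q_{k,m}\succeq\frac78(X_{k,t}+V_{k,m}/t)$. We use the inequality $\langle(A+A')^{-1},A'\rangle\le\log\det(A+A')-\log\det A$, followed by $V_{k,m}\preceq V_k$, to obtain
$$\langle Q_{k,m}^{-1},V_{k,m}\rangle\le5T\log\frac{\det((t+1)X_{k,t+1})}{\det(tX_{k,t})}.$$
These logarithms telescope. By Lemma 1(i) and $\det X_{k,4T}\le\det C_k$, their sum is at most $M\log(4n/\delta)\le2Mn$. Consequently,
$$\frac1{4T}\sum_tE_t\le100\eta M^2n^2\Theta=0.1\,\varepsilon\Theta.$$

*Conclusion.* Let $g_j$ be the optimality gap after balancing in phase $j$, and let $g_{n+1}$ be the gap of the output. By Lemma 1(iii), balancing costs at most $0.01\varepsilon\Theta$. Thus (12) gives $g_{j+1}\le(g_j+\varepsilon\Theta)/4$. Concavity and Lemma 1(ii) give $g_1\le\sum_kw_k\le8M\Theta$. Therefore
$$g_{n+1}\le8M4^{-n}\Theta+\varepsilon\Theta/3\le\varepsilon\Theta,$$
and (2) completes the proof. ∎

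### D. Analysis of the estimators

**Lemma 5 (Cross-talk).** *Fix $Q\in\mathcal Q$, a user $k$, a test vector $v$ and $s\le1/2$. Suppose that each user $j\ne k$ transmits a random covariance $Q_j'$ with $(1-s)Q_j\preceq Q_j'\preceq Q_j$ and $\mathbb P(Q_j'\ne Q_j)\le1/q$. Then*
$$\xi=R_k(Q_k^v;Q_{-k}')-R_k(Q_k^v;Q_{-k})$$
*is nonnegative and has mean at most $2s\rho_k(Q)/q$.*

*Proof.* Fix a channel realization, and let $\mathbb E'$ denote expectation over $Q'$. Write
$$W(0;Q'_{-k})=W_{-k}^{1/2}(I-\Xi)W_{-k}^{1/2}.$$
Since $\sum_{j\ne k}H_jQ_jH_j^\dagger\preceq W_{-k}$, we have $0\preceq\Xi\preceq sI$ and $\mathbb E'\Xi\preceq(s/q)I$.

Let $\Phi=(Q_k^v)^{1/2}H_k^\dagger W_{-k}^{-1}H_k(Q_k^v)^{1/2}$, and let $\Phi'$ be its counterpart under $Q'_{-k}$. From $I\preceq(I-\Xi)^{-1}\preceq I+2\Xi$, we get $\Phi'\succeq\Phi$ and $\mathbb E'\Phi'\preceq(1+2s/q)\Phi$. The two rates are $\log\det(I+\Phi')$ and $\log\det(I+\Phi)$, so their difference is nonnegative. By concavity, its mean is at most $(2s/q)\operatorname{tr}[\Phi(I+\Phi)^{-1}]$. Finally,
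$$\begin{aligned}\operatorname{tr}[\Phi(I+\Phi)^{-1}]&=N-\langle W_{-k},W(Q_k^v;Q_{-k})^{-1}\rangle\\&\le N-\langle W_{-k},W(Q)^{-1}\rangle=\langle H_k^\dagger W(Q)^{-1}H_k,Q_k\rangle.\end{aligned}$$
Averaging over the channel proves the claim. ∎

*Proof of Theorem 2.* Fix a round and a user, and write $\rho=\rho_k(Q)=\operatorname{tr}A_k$.

Suppose that every test value is estimated within $\zeta\rho$. Polarization then recovers every entry of $A_k$ within $3\zeta\rho$. Hence $\|\hat A_k-A_k\|\le3M\zeta\rho$ and $\rho/2\le\operatorname{tr}\hat A_k\le3\rho/2$. It follows that
$$0\preceq\hat A_k+6M\zeta(\operatorname{tr}\hat A_k)I-A_k\preceq12M\zeta\rho I=\eta\rho I,$$
so the estimate (5) satisfies (3). It remains to check the test values.

For each channel realization, let $x=v^\dagger Q_k^{1/2}H_k^\dagger W(Q)^{-1}H_kQ_k^{1/2}v$. Then $0\le x\le1$ and $\mathbb Ex=v^\dagger A_kv\le\rho$. The matrix determinant lemma gives $R(Q)-R(Q_k^v;Q_{-k})=-\mathbb E\log(1-sx)$. Therefore
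$$v^\dagger A_kv\le\frac{R(Q)-R(Q_k^v;Q_{-k})}s\le\frac{v^\dagger A_kv}{1-s}.\tag{13}$$
With $s=\zeta/4$, the error is at most $\zeta\rho$, even after a further relative error of $\zeta/4$. A round takes $M^2$ frames with stream rates and at most $1+KM^2$ frames with sum rates. Theorem 1 now gives (a) and (b).

For (c), the numerator in (13) also equals $R_k(Q)-R_k(Q_k^v;Q_{-k})$. The estimate from one block is thus the quotient in (13) minus $\xi/s$, with $\xi$ as in Lemma 5. By Markov's inequality, $0\le\xi/s\le4\rho/q\le\zeta\rho$ with probability at least $1/2$. The blocks are independent given the past, so the smallest report gives error at most $\zeta\rho$ except with probability $2^{-\nu}$.

There are at most $KM^2n^2(3T+1)$ test values in the entire run. A union bound over the first failure shows that
$$\nu=\big\lceil\log_2\big(KM^2n^2(3T+1)/\alpha\big)\big\rceil$$
suffices. Each round takes $1+M^2q\nu=O(M^5n^2\nu/\varepsilon)$ frames, which proves (c). ∎

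### E. The lower bound

*Proof of Theorem 3.* Let $\ell=bF+1$. Take users $0,\dots,2\ell$ and receive antennas $1,\dots,2\ell$. For $\beta\in\{1/4,3/4\}$, set
$$H_0=[0,\ \sqrt\beta\,\mathbf e_1],\qquad H_k=[\mathbf e_k,\ \mathbf e_{k+1}]\quad(0<k<2\ell),\qquad H_{2\ell}=[\sqrt{1-\beta}\,\mathbf e_{2\ell},\ 0].$$

*The middle user cannot learn $\beta$.* For all admissible transmissions, $W_{-k}$ is tridiagonal and $I\preceq W_{-k}\preceq3I$. Consider the polynomial
$$\pi(x)=\frac{1-(1-x/2)^b}{x}.$$
It has degree $b-1$ and approximates $1/x$ on $[1,3]$ with relative error at most $2^{-b}$. Hence $\hat\Gamma_k=H_k^\dagger\pi(W_{-k})H_k$ is an admissible report. It depends only on the channels and current covariances of users within distance $b$ of $k$.

Fix the method's random seed. By induction on $t$, the first $t$ reports to user $k$ do not depend on $\beta$ whenever $bt<k<2\ell-bt$. In particular, the output of user $\ell$ does not depend on $\beta$.

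*The resulting loss.* For an output $X\in\mathcal Q$, put $x_k=(X_k)_{22}$ for $0<k<2\ell$, and $x_0=x_{2\ell}=\beta$. Let $y_j=x_{j-1}-x_j$. Then $|y_j|\le1$, $\sum_jy_j=0$ and $W(X)_{jj}\le2+y_j$.

On $[-1,1]$ we have $\log(2+y)\le\log2+y/2-y^2/18$. Hadamard's inequality, followed by Cauchy–Schwarz on each half of the path, gives
$$R(X)\le2\ell\log2-\frac1{18}\sum_jy_j^2\le2\ell\log2-\frac{(x_\ell-\beta)^2}{9\ell}.$$
The value $2\ell\log2$ is attained when the interior users choose $\operatorname{diag}(1-\beta,\beta)$ and the end users put all their power on their connected antennas. Thus $R^*=2\ell\log2$.

For at least one value of $\beta$, we have $\mathbb E(x_\ell-\beta)^2\ge1/16$. For this value,
$$\mathbb E[R^*-R(X)]\ge\frac1{144\ell}\ge\frac{R^*}{200\ell^2}\ge\frac{R^*}{800b^2F^2}.$$

*Exact reports.* Let the channel keep only the even rows, or only the odd rows, of every $H_k$, each with probability $1/2$. In both states $W$ is diagonal, so the exact matrix $\Gamma_k$ involves only user $k$'s channel and users $k\pm1$. The sum rate is $\frac12\sum_j\log W_{jj}$, where $W$ is the covariance in the static construction. The argument above therefore applies with $b=1$ and all rates halved. ∎

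## References

[1] O. Bilenne, P. Mertikopoulos, and E. V. Belmega, "Fast optimization with zeroth-order feedback in distributed, multi-user MIMO systems," arXiv:2006.05445, 2020.

[2] W. Yu, W. Rhee, S. Boyd, and J. M. Cioffi, "Iterative water-filling for Gaussian vector multiple-access channels," *IEEE Trans. Inf. Theory*, 2004.

[3] P. Mertikopoulos and A. L. Moustakas, "Learning in an uncertain world: MIMO covariance matrix optimization with imperfect feedback," *IEEE Trans. Signal Process.*, 2016.

[4] W. Li and M. Assaad, "Matrix exponential learning schemes with low informational exchange," *IEEE Trans. Signal Process.*, 2019.

[5] Y. Nesterov, *Introductory Lectures on Convex Optimization*. Kluwer, 2004.

[6] A. Auslender and M. Teboulle, "Interior gradient and proximal methods for convex and conic optimization," *SIAM J. Optim.*, 2006.

[7] R.-A. Dragomir, A. B. Taylor, A. d'Aspremont, and J. Bolte, "Optimal complexity and certification of Bregman first-order methods," *Math. Program.*, 2022.

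[8] J. M. Aguirre and D. M. Ostrovskii, "Entropy-smooth convex optimization cannot be accelerated," arXiv:2607.27476, 2026.

[9] T. M. Cover, "An algorithm for maximizing expected log investment return," *IEEE Trans. Inf. Theory*, 1984.

[10] M. B. Cohen, B. Cousins, Y. T. Lee, and X. Yang, "A near-optimal algorithm for approximating the John ellipsoid," *COLT*, 2019.

[11] R. Zhao, "The generalized multiplicative gradient method for a class of convex optimization problems over symmetric cones," arXiv:2207.13198.

[12] C.-N. Chu and Y.-H. Li, "Multiplicative gradient method for log-homogeneous optimization: A unified mirror-descent framework," arXiv:2610.16335, 2026.

[13] M. Luby and N. Nisan, "A parallel approximation algorithm for positive linear programming," *STOC*, 1993.

[14] Z. Allen-Zhu and L. Orecchia, "Nearly linear-time packing and covering LP solvers," *Math. Program.*, 2019.

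[15] F. Criado, D. Martínez-Rubio, and S. Pokutta, "Fast algorithms for packing proportional fairness and its dual," arXiv:2109.03678.

[16] J. Diakonikolas and G. Kornowski, "Nearly-tight oracle complexity of packing and covering linear programs," arXiv:2611.30805, 2026.

[17] Y. Abbasi-Yadkori, D. Pál, and C. Szepesvári, "Improved algorithms for linear stochastic bandits," *NeurIPS*, 2011.

[18] G. Cormode and S. Muthukrishnan, "An improved data stream summary: The count-min sketch and its applications," *J. Algorithms*, 2005.

[19] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massoulié, "Optimal algorithms for smooth and strongly convex distributed optimization in networks," *ICML*, 2017.

[20] H. Araki and S. Yamagami, "An inequality for Hilbert–Schmidt norm," *Commun. Math. Phys.*, 1981.
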